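\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\d{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\om{\omega}

\title{Smooth Holography of Traversing Flows: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Katz's Holography Theorem concerns {\sf traversing}, {\sf boundary generic} vector fields on compact manifolds with boundary. It says that a diffeomorphism of boundaries which conjugates two {\sf causality maps} extends to a homeomorphism matching the oriented trajectories, and that the extension is smooth away from certain highly tangent trajectories.

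We give a short proof which needs no normal forms and no induction over tangency patterns. It also shows that the extension can always be chosen to be a diffeomorphism, as Katz conjectured. The main observation is that the first integrals with smooth boundary values form a class which is closed under differentiation.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the Holography Theorem of Katz (\cite{K1}, Theorem 4.1), which recovers a gradient-like flow from the way its trajectories meet the boundary. \smallskip

Suppose that all trajectories of a non-vanishing vector field $v$ on a compact manifold $X$ are closed segments or points. The {\sf causality map} $C_v$ sends a boundary point to the next boundary point on its trajectory. Consider two such fields $v_1, v_2$ on $X_1, X_2$, generic with respect to the boundaries, and a diffeomorphism $\Phi^\d: \d X_1 \to \d X_2$ which conjugates $C_{v_1}$ to $C_{v_2}$. Katz's theorem extends $\Phi^\d$ to a homeomorphism $\Phi: X_1 \to X_2$ which maps oriented trajectories diffeomorphically onto oriented trajectories. It adds that $\Phi$ is a diffeomorphism outside the closure of the trajectories with tangency patterns $(33)$ and $(4)$, and everywhere under a restriction on the patterns, called Property $\mathsf A$. In \cite{K2} and \cite{K4} the restriction is conjectured to be unnecessary. \smallskip

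The proof in \cite{K1} rests on Morin's polynomial normal forms. It recovers the tangency patterns from the iterates of $C_v$, extends a Lyapunov function by induction over the poset of patterns, and then examines the smoothness of $\Phi$ case by case. The outline in \cite{K4} follows the same route. The short argument in \cite{K3}, Section 4, takes the boundary values of a Lyapunov function as additional data and gives only a homeomorphism. We know of no other proof. \smallskip

Our proof uses flow boxes, partitions of unity, Sard's theorem for maps between manifolds of equal dimension, and Hadamard's division lemma. It is arranged as follows. \smallskip

{\sf In Section 2}, we fix the definitions and surround each trajectory by a flow box. \smallskip

{\sf In Section 3}, we answer affirmatively the question on which smoothness depends:

\emph{``If a function is constant on trajectories and smooth on $\d X$, is it smooth on $X$?''}

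\noindent We show that the partial derivatives of such a function, in flow box coordinates, are functions of the same kind. So only first derivatives need to be studied, and for these it suffices to look at quadratic tangencies in the plane. \smallskip

{\sf In Section 4}, we extend Lyapunov functions from the boundary by one partition of unity. Then we prove Theorem \ref{holo}, the Holography Theorem with no exceptional set and no Property $\mathsf A$. \smallskip

{\sf In Section 5}, we record consequences for some other statements of \cite{K1}. \smallskip

Several ideas below come from earlier work. The plan of pulling back a Lyapunov function, extending it, and defining $\Phi$ by matching levels is Katz's \cite{K1}. So are the use of first integrals to separate points and tangent vectors (\cite{K4}, Section 3) and the suggestion that smoothness hinges on their boundary values (\cite{K3}, Remark 4.1). For non-trapping geodesic flows with strictly convex boundary, the question above was answered by Pestov and Uhlmann \cite{PU}, by means of Whitney folds; see \cite{ES} for related smooth conjugacies of Hamiltonian flows, again under strict convexity. Our iteration is modeled on the familiar proof of Whitney's theorem on even functions \cite{W}, in which $g(u)$ is repeatedly replaced by $g'(u)/2u$. Functions satisfying a relation $dg = \sum g_i\, dx_i$ with smooth $g_i$ form the ramification module of the map $x$, studied by Ishikawa \cite{I}. None of these results is used in our proofs.

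\section{Trivia: tangencies, chains, and tubes}

Smooth means $C^\infty$. Let $X$ be a compact smooth $(n+1)$-manifold with boundary and $v$ a non-vanishing smooth vector field on it. We assume $n \geq 1$, the case of a segment being trivial. Attach an outer collar to $X$, obtaining $\hat X$, and extend $v$ to $\hat X$. Choose a smooth function $z$ on $\hat X$, with $0$ as a regular value, such that $X = \{z \leq 0\}$. We write $vh$ for $dh(v)$ and put
$$\d_jX = \{z = vz = \dots = v^{j-1}z = 0\}, \qquad \d_1^\pm X = \{z = 0,\ \pm vz \leq 0\}.$$
A {\sf trajectory} is a maximal integral curve of $v$ in $X$. A {\sf Lyapunov function} is a smooth function $f$ on $X$ with $vf > 0$.

\begin{definition}\label{generic} The field $v$ is {\sf traversing} if all its trajectories are closed segments or points. It is {\sf boundary generic} if, successively for $j = 1, 2, \dots$, zero is a regular value of the restriction of $v^jz$ to the manifold $\d_jX$. \hfill $\diamondsuit$
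\end{definition}

Since $v^jz$ measures the component of $v$ normal to $\d_jX$ in $\d_{j-1}X$ (in $\hat X$ if $j = 1$), this is the genericity condition of \cite{K1}. The manifold $\d_jX$ has dimension $n+1-j$, and $\d_{j+1}X$ is its nowhere dense subset where $v$ is tangent to it. From now on, $v$ is traversing and boundary generic. \smallskip

As $\d_{n+2}X = \emptyset$, the zeros of $z$ along any flow line have finite order. So a trajectory meets $\d X$ in a finite set, which contains its ends and is ordered by $v$. We call this set its {\sf chain}. The {\sf causality map} $C_v: \d_1^+X \to \d_1^-X$ sends a point to its successor in its chain, or to itself if it has none. Every point with a successor lies in $\d_1^+X$, so $C_v$ determines the chains and their order.

A {\sf first integral} is a function on $X$ which is constant on trajectories. A function $g$ on $\d X$ is {\sf invariant} if it is constant on chains. It then extends uniquely to a first integral, denoted by $\bar g$.

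\begin{definition} Let $I$ be a compact interval with coordinate $u$, and let $D \subset \R^n$ be an open cube with coordinates $x = (x_1, \dots, x_n)$. A {\sf tube} is a set $U = \{z \leq 0\} \subset I \times D$, where $z$ is smooth, is positive on $\d I \times D$, and has $0$ as a regular value, and where the ``vertical'' field $v = \d_u$ is boundary generic. \hfill $\diamondsuit$
\end{definition}

The terms above apply to tubes, with $\d U = \{z = 0\}$. Because $I$ is compact and $U$ is closed in $I \times D$, tubes have the following limit property.
\begin{itemize}
\item[$(\mathsf L)$] If $[a_k, b_k] \subset U$ are vertical segments and $x(a_k)$ converges in $D$, then along a subsequence $a_k \to a$ and $b_k \to b$, where $[a, b]$ lies in a single trajectory.
\end{itemize}

\begin{lemma}\label{tubes} Let $v$ be a traversing boundary generic field on $X$.
\begin{enumerate}
\item Every trajectory $\g$ has arbitrarily small open neighborhoods $U_\g \subset X$ which are unions of trajectories and, in suitable coordinates, are tubes with $v = \d_u$ and $\g = U_\g \cap \{x = 0\}$.
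\item For any choice of the $U_\g$, there is a finite partition of unity $\{\rho_\a\}$ by smooth first integrals, each $\rho_\a$ being supported in some $U_{\g_\a}$.
\item Lyapunov functions exist. The family formed by any one of them and all the smooth first integrals separates the points of $X$ and contains a coordinate system near each point.
\end{enumerate}
\end{lemma}

\begin{proof} (1) Prolong $\g$ slightly in both directions in $\hat X$. The zeros of $z$ on this arc are isolated and $\g$ is maximal, so $z > 0$ on the added pieces. Hence a thin flow box $I \times D$ around the arc has $z > 0$ on $\d I \times D$. Let $U_\g$ be its intersection with $X$.

(2) If $\b$ is smooth with compact support in $D$, then $\b(x)$ extends by zero from $U_\g$ to a smooth first integral on $X$. For each $\g$, take $\b \geq 0$ with $\b(0) = 1$. By compactness, finitely many of these first integrals have a positive sum. Divide them by that sum.

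(3) If $u_\a$ is the vertical coordinate in $U_{\g_\a}$, then $v(\sum \rho_\a u_\a) = 1$. Any Lyapunov function $f$ separates the points of a trajectory, and the functions $\b(x)$ from small tubes separate trajectories. Taking $\b = x_i$ near $0$ gives local coordinates $(f, x_1, \dots, x_n)$ at each point of $\g$.
\end{proof}

\section{On the smoothness of first integrals}

Fix a tube $U$. Call a trajectory {\sf regular} if the vertical line containing it misses $\d_2U$. The chain of a regular trajectory consists of its two ends, where it is transversal to $\d U$. Such ends are dense in $\d U$: the map $x$ is a local diffeomorphism on the dense subset $\d U \setminus \d_2U$, and $x(\d_2U)$ has measure zero because $\dim \d_2U < n$.

\begin{lemma}\label{cont} Let $g: \d U \to \R$ be continuous and take equal values at the two ends of every regular trajectory. Then $g$ is invariant and $\bar g$ is continuous.
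\end{lemma}

\begin{proof} Chains are finite. So for invariance it suffices to show that, if $p$ is not the last point of its chain, then $g(p) = g(b)$ for some later point $b$ of that chain.

Choose $y$ on the trajectory strictly between $p$ and its successor, and choose ends $p_k \to p$ of regular trajectories. For large $k$, the point $y_k = (u(y), x(p_k))$ is interior to $U$ and lies above $p_k$. Its trajectory $[a_k, b_k]$ is regular, so $p_k$ is not strictly between $a_k$ and $b_k$. Thus
$$u(p_k) \leq u(a_k) < u(y) < u(b_k), \qquad g(a_k) = g(b_k).$$
Pass to limits $a, b \in \d U$ by $(\mathsf L)$. Then $a \in [p, y]$, which forces $a = p$. Hence $b$ is a later point of the same chain, and $g(b) = g(p)$.

For continuity, let $y_k \to y$ be any convergent sequence in $U$, and let $b_k$ be the last point of the trajectory of $y_k$. By $(\mathsf L)$, every subsequence of $(b_k)$ has a further subsequence converging to a boundary point $b$ on the trajectory of $y$. Along it, $\bar g(y_k) = g(b_k) \to g(b) = \bar g(y)$.
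\end{proof}

Now let $g$ be smooth and invariant. On $\d U \setminus \d_2U$, where $x$ is a local coordinate system, define the {\sf slopes} $g_1, \dots, g_n$ by $dg = \sum g_i\, dx_i$. Near a regular trajectory $[a, b]$, the implicit function theorem presents $U$ as the region between two smooth graphs over the $x$-space. There $\bar g$ is a smooth function of $x$ which equals $g$ on both graphs. Therefore
\begin{equation}\label{slopes}
g_i(a) = \frac{\d \bar g}{\d x_i}\Big|_{[a, b]} = g_i(b) \qquad \text{for every regular trajectory } [a, b].
\end{equation}

We will use planar sections of $U$. Let $\pi_i: \R \times \R^n \to \R^{n-1}$ forget $u$ and $x_i$. Call a fiber of $\pi_i$ a {\sf good plane} if it lies over a regular value of $\pi_i|_{\d_2U}$. A good plane is transversal to $\d_2U$ and has complementary dimension, so it meets $\d_2U$ in a discrete set. By Sard's theorem, almost every fiber of $\pi_i$ is good.

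\begin{lemma}\label{tangent} If $g$ is smooth and invariant, then $dg(v) = 0$ on $\d_2U$.
\end{lemma}

\begin{proof} Suppose first that $n = 1$, so that all tangencies are quadratic. Near $p \in \d_2U$, parametrize the curve $\d U$ by $u$ and denote $u$-derivatives by primes. Then $x'(p) = 0$, $x''(p) \neq 0$, and $g_1 = g'/x'$. We must show that $g'(p) = 0$.

If $g'(p) = 0$, then $g_1$ has a finite limit at $p$; otherwise $|g_1| \to \infty$. So
$$w = \frac{1}{1 + g_1^2}$$
extends continuously to $\d U$ and vanishes exactly at the tangencies where $g' \neq 0$. By (\ref{slopes}) and Lemma \ref{cont}, $w$ is invariant.

If the trajectory of $p$ is a segment, then $z$ changes sign along the vertical line at its first point $a$. So $a$ is not a tangency, and $w(p) = w(a) \neq 0$, as required. If the trajectory is $\{p\}$, take interior points tending to $p$. By $(\mathsf L)$, the ends $a_k \neq b_k$ of their trajectories tend to $p$. Since $g(a_k) = g(b_k)$, Rolle's theorem on the short boundary arcs between them gives $g'(p) = 0$. \smallskip

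Now let $n$ be arbitrary, and let $P$ be a good plane. It is transversal to $\d U$: along $\d_2U$ because it is transversal to $\d_2U$, and elsewhere because it contains the direction $v$. It misses $\d_3U$, where $v$ would be tangent to both $P$ and $\d_2U$. Thus $U \cap P$ is a tube with $n = 1$, and its trajectories are trajectories of $U$. So $dg(v) = 0$ on $P \cap \d_2U$.

Finally, the points lying on good planes are dense in $\d_2U$. Indeed, at each point of the dense subset $\d_2U \setminus \d_3U$, the map $x|_{\d_2U}$ is an immersion, so some $\pi_i|_{\d_2U}$ is a local diffeomorphism there. The lemma follows by continuity.
\end{proof}

Two facts of calculus enter the next proof. Hadamard's lemma says that, if $0$ is a regular value of a smooth function $r$, then every smooth function vanishing on $\{r = 0\}$ is a smooth multiple of $r$. Also, a function on an open half-space, all of whose partial derivatives extend continuously to the closed half-space, extends smoothly to the whole space \cite{S}.

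\begin{theorem}\label{smooth} Let $X$ be a tube, or a compact manifold with a traversing boundary generic field. If $g: \d X \to \R$ is smooth and invariant, then $\bar g$ is smooth on $X$.
\end{theorem}

\begin{proof} By Lemma \ref{tubes}(1), we may work in a tube $U$. \smallskip

{\bf (1)} \emph{The slopes extend to smooth invariant functions on $\d U$.} Let $G$ be any smooth extension of $g$ to $U$. By Lemma \ref{tangent}, $\d_uG$ vanishes on $\d_2U$, which is the regular zero set of $\d_uz|_{\d U}$. By Hadamard's lemma, $\d_uG = \kappa\, \d_uz$ on $\d U$ for a smooth function $\kappa$. So, at the points of $\d U$, the covector $dG - \kappa\, dz$ has no $du$-term. Its restriction to $T(\d U)$ is $dg$. Hence
$$g_i = \frac{\d G}{\d x_i} - \kappa\, \frac{\d z}{\d x_i},$$
and the right-hand side is smooth on all of $\d U$. It is invariant by (\ref{slopes}) and Lemma \ref{cont}. \smallskip

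{\bf (2)} \emph{In the interior of $U$, we have $\d \bar g/\d x_i = \overline{g_i}$.} Both $\bar g$ and $\overline{g_i}$ are continuous by Lemma \ref{cont}. So it suffices to prove that
\begin{equation}\label{ftc}
\bar g(y') - \bar g(y) = \int_\s \overline{g_i}\, dx_i
\end{equation}
for each segment $\s = [y, y']$ in the interior of $U$, parallel to the $x_i$-axis. Suppose that the fiber of $\pi_i$ containing $\s$ is good. Then the compact rectangle $I \times x(\s)$ meets $\d_2U$ in a finite set, so all but finitely many points of $\s$ lie on regular trajectories. In this case (\ref{ftc}) follows from (\ref{slopes}) and continuity. Any $\s$ is a limit of such segments, so (\ref{ftc}) holds in general. \smallskip

{\bf (3)} We have $\d_u \bar g = 0$, and steps (1) and (2) apply again to each $g_i$. By induction, all partial derivatives of $\bar g$ exist in the interior of $U$ and extend continuously to $U$. Since $\d U$ is a smooth hypersurface, $\bar g$ is smooth on $U$.
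\end{proof}

\begin{remark} A vertical line may meet $U$ in several trajectories, on which $\bar g$ may take different values. So $\bar g$ need not be a function of $x$, even near a trajectory with a transversal end. For this reason, composite function theorems such as Glaeser's \cite{G} do not apply directly. \hfill $\diamondsuit$
\end{remark}

\section{The smooth Holography Theorem}

First integrals provide $n$ of the $n+1$ coordinates that we need. The next lemma provides the last one.

\begin{lemma}\label{lyap} Let $v$ be a traversing boundary generic field on a compact manifold $X$. Let $f: \d X \to \R$ be smooth, strictly increasing on chains, and such that $df(v) > 0$ on $\d_2X$. Then $f$ extends to a Lyapunov function on $X$.
\end{lemma}

\begin{proof} Take a smooth extension $F_0$ of $f$ and put $F = F_0 + Kz \cdot vz$, where $K$ is a constant. On $\d X$ we have $F = f$ and $vF = vF_0 + K(vz)^2$. There $vF_0 > 0$ wherever $vz = 0$. By compactness, we can choose $K$ so large that $vF > 0$ on $\d X$.

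Fix a trajectory $\g$ and a tube $U_\g$. If $p, q$ are consecutive points of its chain, then $F(p) < F(q)$ and $vF > 0$ at $p$ and $q$. So some smooth function on $[p, q]$ with positive derivative agrees with $F$ near $p$ and $q$. Consequently there is a smooth function $\psi(u)$, compactly supported in $u(\g \setminus \d X)$, such that $F_\g = F + \psi(u)$ satisfies $vF_\g > 0$ on $\g$. (If $\g$ is a point, $\psi = 0$.) After shrinking the cube $D$, we have $vF_\g > 0$ on $U_\g$ and $F_\g = f$ on $U_\g \cap \d X$.

Take $\{\rho_\a\}$ as in Lemma \ref{tubes}(2). Then $\sum \rho_\a F_{\g_\a}$ extends $f$. As $v\rho_\a = 0$, its derivative along $v$ is $\sum \rho_\a\, vF_{\g_\a} > 0$.
\end{proof}

\begin{remark} The condition on $\d_2X$, which does not appear in Corollary 4.1 of \cite{K1}, is needed. On the unit disk with $v = \d_u$, the function $u^3$ increases on chains, but each of its extensions from the circle has zero $u$-derivative at the two tangencies. Step (2) below verifies the condition in our situation. \hfill $\diamondsuit$
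\end{remark}

As usual, a conjugacy between partially defined maps matches their domains. So the hypothesis of the next theorem includes $\Phi^\d(\d_1^+X_1) = \d_1^+X_2$.\footnote{It is enough to require the conjugacy relation on $\d_1^+X_1$. The open set $\d X_1 \setminus \d_1^+X_1$ lies in the image of $C_{v_1}$, so it is then mapped into the interior of $\d_1^-X_2$, which is disjoint from $\d_1^+X_2$.}

\begin{theorem}\label{holo}{\bf (The Holography Theorem, smooth form)} \hfill\break
For $i = 1, 2$, let $v_i$ be a traversing boundary generic vector field on a compact smooth $(n+1)$-manifold $X_i$ with boundary. Let $\Phi^\d: \d X_1 \to \d X_2$ be a smooth diffeomorphism with
$$\Phi^\d \circ C_{v_1} = C_{v_2} \circ \Phi^\d.$$
Then $\Phi^\d$ extends to a smooth diffeomorphism $\Phi: X_1 \to X_2$ which maps each $v_1$-trajectory onto a $v_2$-trajectory and preserves its orientation.
\end{theorem}

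\begin{proof} Write $\phi = \Phi^\d$, and let $z_i$ be the function defining $X_i$. \smallskip

{\bf (1)} Since $\phi$ conjugates the causality maps, it maps chains onto chains and preserves their order. This gives a bijection $\g \mapsto \g'$ from $v_1$-trajectories to $v_2$-trajectories. For every smooth first integral $h$ on $X_2$, the function $h \circ \phi$ is smooth and invariant. \smallskip

{\bf (2)} We claim that $d\phi(v_1)$ is a positive multiple of $v_2$ along $\d_2X_1$. By Lemma \ref{tangent}, this vector is annihilated by $dh$ for every $h$ as above. By Lemma \ref{tubes}(3), $d\phi(v_1) = \lambda v_2$ for a function $\lambda$ on $\d_2X_1$, which is continuous and nowhere zero.

The functions $v_1z_1$ and $(v_2z_2) \circ \phi$ on $\d X_1$ have $0$ as a regular value and are nonpositive on the same set $\d_1^+X_1$. So along its boundary $\d_2X_1$ their differentials differ by a positive factor $\mu$. Evaluating on $v_1$ at $p \in \d_2X_1$ gives
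$$\lambda(p)\cdot (v_2^2z_2)(\phi(p)) = \mu(p) \cdot (v_1^2z_1)(p).$$
If $p \notin \d_3X_1$, both second derivatives are therefore nonzero. They have the same sign, because at a quadratic tangency $v^2z > 0$ exactly when the chain is a single point. Thus $\lambda > 0$ on the dense set $\d_2X_1 \setminus \d_3X_1$, and hence on $\d_2X_1$. \smallskip

{\bf (3)} Choose a Lyapunov function $f_2$ on $X_2$. By steps (1) and (2) and Lemma \ref{lyap}, $f_2 \circ \phi$ extends to a Lyapunov function $f_1$ on $X_1$. The increasing functions $f_1|_\g$ and $f_2|_{\g'}$ have the same values at the ends, and so the same range. Therefore
$$\Phi|_\g = (f_2|_{\g'})^{-1} \circ f_1|_\g$$
defines a bijection $\Phi: X_1 \to X_2$ which extends $\phi$ and maps $\g$ onto $\g'$, preserving orientation. For every smooth first integral $h$ on $X_2$,
$$f_2 \circ \Phi = f_1, \qquad h \circ \Phi = \overline{h \circ \phi}.$$
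These functions are smooth, the second one by Theorem \ref{smooth}. By Lemma \ref{tubes}(3), $f_2$ and the functions $h$ separate the points of the compact space $X_2$, so they determine its topology, and $\Phi$ is continuous. They include a coordinate system near each point, so $\Phi$ is smooth. The same reasoning, with $f_1$ and $\phi^{-1}$ in place of $f_2$ and $\phi$, shows that $\Phi^{-1}$ is smooth.
\end{proof}

Theorem \ref{holo} contains every assertion about $\Phi$ in Theorem 4.1 of \cite{K1}. That theorem also gives the codimensions of its exceptional sets for {\sf traversally generic} fields. Although these sets are no longer exceptional, we include the count for completeness.

\begin{remark} The {\sf tangency pattern} of a trajectory $\g$ is the sequence $\om = (\om_1, \dots, \om_q)$ of the orders to which $z$ vanishes along the flow at the points $p_1, \dots, p_q$ of its chain. Put $|\om|' = \sum (\om_j - 1)$. In a tube $U_\g$, the map $x$ embeds a neighborhood of $p_j$ in $\d_{\om_j}X$ as a submanifold $S_j \subset D$ of codimension $\om_j - 1$. Traversal genericity means that, for every $\g$, the $S_j$ are in general position at $0$. Then $S = \bigcap S_j$ is a submanifold of codimension $|\om|'$ near $0$.

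By Rolle's theorem, on a vertical line close to $\g$ the function $z$ has at most $\om_j$ zeros near $p_j$, counted with multiplicity, and it has no zeros away from the $p_j$. It follows that the nearby trajectories of pattern $\om$ are those over $S$, one over each point, and that every nearby pattern $\tilde\om$ has $|\tilde\om|' \leq |\om|'$. So, in the $n$-dimensional space of trajectories, those of pattern $\om$ form a manifold of codimension $|\om|'$. Its closure meets only such manifolds of codimension at least $|\om|'$. The sets $X(v, (33)_\succeq)$ and $X(v, (4)_\succeq)$ of \cite{K1} correspond to these closures for $\om = (3,3)$ and $\om = (4)$. Their codimensions in the space of trajectories are thus $4$ and $3$. \hfill $\diamondsuit$
\end{remark}

\section{On applications to invariant functions and geodesic flows}

Theorem \ref{smooth} immediately answers Question 4.1 of \cite{K1}.

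\begin{corollary} For a traversing boundary generic field on a compact manifold $X$, restriction to $\d X$ is an isomorphism from the algebra of smooth first integrals onto the algebra of smooth functions $g$ on $\d X$ with $g \circ C_v = g$ on $\d_1^+X$. \hfill $\diamondsuit$
\end{corollary}

It also proves Conjecture 4.1 of \cite{K1}.

\begin{corollary} Let $d \leq n$ be a positive even integer, and put $P = u^d + \sum_{i=0}^{d-1} x_iu^i$, where $x_0, \dots, x_{n-1}$ are the coordinates in $\R^n$. Let $X = \{P \leq 0\} \subset \R \times \R^n$ and $v = \d_u$. If a diffeomorphism $\phi$ of $\d X$ maps chains to chains and $F$ is a smooth first integral on $X$, then $F \circ \phi$ extends to a smooth first integral on $X$.
\end{corollary}

\begin{proof} The Jacobian matrix of $P, \d_uP, \dots, \d_u^{d-1}P$ with respect to $x_0, \dots, x_{d-1}$ is triangular and invertible, and $\d_u^dP \neq 0$. So $\d_u$ is boundary generic. Over a bounded cube, $P > 0$ for all large $|u|$, so that part of $X$ is a tube. Apply Theorem \ref{smooth} to the invariant function $F \circ \phi$ in each such tube.
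\end{proof}

Finally, let $X_i$ be the unit tangent bundle $SM_i$ of a compact Riemannian manifold with boundary, and let $v_i$ be its geodesic field. The causality map is then the scattering map. Theorem \ref{holo} removes the convexity or concavity assumption from the smooth part of Theorem 5.1 in \cite{K1}.

\begin{corollary} If the geodesic fields on $SM_1$ and $SM_2$ are traversing and boundary generic, then every diffeomorphism $\d(SM_1) \to \d(SM_2)$ which conjugates the scattering maps extends to a diffeomorphism $SM_1 \to SM_2$ matching the oriented trajectories of the geodesic flows. \hfill $\diamondsuit$
\end{corollary}

\begin{thebibliography}{PU}

\bibitem[ES]{ES} Eptaminitakis, N., Stefanov, P., \emph{Scattering rigidity for Hamiltonian systems with an application to Finsler geometry}, arXiv:2603.06877.

\bibitem[G]{G} Glaeser, G., \emph{Fonctions compos\'ees diff\'erentiables}, Ann. of Math. 77 (1963), 193--209.

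\bibitem[I]{I} Ishikawa, G., \emph{Singularities of frontals}, arXiv:1609.00488.

\bibitem[K1]{K1} Katz, G., \emph{Causal holography of traversing flows}, J. Dynam. Differential Equations (2020), doi:10.1007/s10884-020-09910-y. Statement numbers refer to arXiv:1409.0588.

\bibitem[K2]{K2} Katz, G., \emph{On holographic structures, traversing flows, and exotic spheres}, arXiv:1806.11104.

\bibitem[K3]{K3} Katz, G., \emph{The disk-based origami theorem and a glimpse of holography for traversing flows}, arXiv:1810.04023.

\bibitem[K4]{K4} Katz, G., \emph{Algebras of smooth functions and holography of traversing flows}, arXiv:2302.05395.

\bibitem[PU]{PU} Pestov, L., Uhlmann, G., \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005), 1093--1110.

\bibitem[S]{S} Seeley, R. T., \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964), 625--626.

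\bibitem[W]{W} Whitney, H., \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\end{thebibliography}

\end{document}
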